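# Gauge-invariant response of fermions coupled to a gauge field: the complete first correction in 1/N

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We calculate the density and transverse current response of $N$ species of two-dimensional fermions coupled to a U(1) gauge field, keeping every diagram of order $N^0$, for small wave vector $q$ and frequency $\nu$. At fixed $\nu/v_Fq$ we obtain the leading non-analytic term in closed form, with its coefficient. For $\nu\ll v_Fq$ the correction is more singular than the free-fermion Landau damping. It contains a term proportional to the fermion self-energy, and in the static limit it becomes a universal $q\ln(1/q)$. These singularities come from the Aslamazov–Larkin diagrams, which double the singular static kernel of the even Fermi-surface harmonics and cancel that of the odd ones. The response functions therefore do not have the Fermi-liquid form at this order.

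## I. INTRODUCTION

A two-dimensional Fermi sea coupled to a gauge field is the standard model for the half-filled Landau level [1] and for states with a spinon Fermi surface [2]. The unscreened transverse field gives the fermions a singular self-energy. That quantity depends on the gauge, so one must ask whether the singularity can be seen in the density response $\Pi_{00}$ or the transverse current response $\Pi_{11}$.

Kim, Furusaki, Wen and Lee (KFWL) [3] studied this question at two loops, for a gauge field with static stiffness $\chi p^\eta$, $1<\eta\le2$. They found that the leading self-energy and vertex corrections cancel. For $\Omega\gg v_Fq$ the remainder was ${\rm Im}\,\Pi_{11}\propto\Omega^\beta$ and ${\rm Im}\,\Pi_{00}\propto q^2\Omega^{\beta-2}$, where $\beta=(3-\eta)/(1+\eta)$. For $\Omega\ll v_Fq$ it was negligible compared with Landau damping. They concluded that the response has the Fermi-liquid form for every ratio $\Omega/v_Fq$. With $N$ species, the three-loop Aslamazov–Larkin (AL) diagrams are of the same order, $N^0$, as the two-loop ones. KFWL evaluated them only at $q=0$.

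Three later developments are closest to the present work. First, at $q=0$ the $\Omega^\beta$ term is now known to cancel for a parabolic band [4]. More generally, the leading damping cancels for odd Fermi-surface harmonics and survives for even ones [5–7]; Refs. [6,7] include the AL diagrams at a Pomeranchuk critical point. Second, finite $q$ has been treated with kinetic equations [6,8–10]. The most recent version for the gauge problem [10] has a kernel built from the self-energy and exchange processes alone. Third, the $1/N$ expansion with dressed fermions is known to fail at the lowest energies [11]. Metlitski and Sachdev traced an anomalously large static polarization to the AL diagrams [12], and the fermion loops involved were analyzed in Ref. [13]. To our knowledge, the full order-$N^0$ response has not been obtained as a function of both $q$ and frequency.

We obtain it here. We set $m=k_F=v_F=1$, $z=1+\eta$ and $\gamma=1/2\pi$. The Matsubara frequency is $\nu>0$, and $\alpha=\nu/q$. We write $\Pi=N\Pi^{(0)}+\Pi^{(1)}+O(1/N)$.

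For $q,\nu\to0$ at any fixed $\alpha$, we find
$$
\Pi^{(1)}_{11}=\Phi(\alpha)-K\nu^\beta\,\frac{1+2\alpha^2}{\alpha(1+\alpha^2)^{3/2}}+o(\nu^\beta),\tag{1}
$$
$$
\Pi^{(1)}_{00}=-\frac{\Pi^{(1)}_{11}}{1+\alpha^2}-\frac{\Delta_0}{2\pi}\Big(1-\frac{\alpha}{\sqrt{1+\alpha^2}}\Big)^2+o(\nu^\beta).\tag{2}
$$
Here $\Delta_0$ is a constant that corrects the compressibility, $\Phi$ is given by the series (24) below, and
$$
K=\frac{C(\beta)\,\gamma^\beta}{32\pi^2z\,\chi^{4/z}\sin\pi\beta},\qquad
C(b)=\frac3{1+b}-\frac2{2+b}-\frac12\int_0^1\frac{v^b-(1-v)^b}{2v-1}\,dv.\tag{3}
$$
For $\eta=2$ the integrals needed are elementary, with $C(1/3)\approx1.10$ and $C(-1/3)\approx3.93$.

At real frequency, $\Phi$ is real outside the particle-hole continuum. For every $s=\Omega/q>1$,
$$
{\rm Im}\,\Pi_{11}\simeq(s^2-1)\,{\rm Im}\,\Pi_{00}\simeq-K\sin\frac{\pi\beta}2\;\Omega^\beta\,\frac{2s^2-1}{s(s^2-1)^{3/2}}.\tag{4}
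$$
The function $\Phi$ depends on the cutoff, but its leading singularities do not. As $s\to1^+$,
$$
\Phi\simeq-\frac{G}{(s^2-1)^{\eta/2}},\qquad G=\frac1{2^{\eta+2}\pi^2\chi\,|\cos(\pi\eta/2)|}.\tag{5}
$$

For $\nu\ll q\ll1$ we find $\Pi^{(1)}_{11}\simeq\Xi$ and $\Pi^{(1)}_{00}+\Delta_0/2\pi\simeq-\Xi$. The function $\Xi$ is the positive integral (33), whose limits are
$$
\Xi\simeq\begin{cases}
G\,\alpha^{2-\eta}, & q^{z/\eta}\ll\nu\ll q,\\[4pt]
\dfrac{C(2/z-1)}{z}\,\dfrac{\gamma\lambda\,\nu^{2/z}}{q}, & [q^2\ln(1/q)]^{z/2}\ll\nu\ll q^{z/\eta},\\[8pt]
\dfrac{\eta-1}{12\pi^2}\,q\ln\dfrac1q, & \nu\lesssim q^z.
\end{cases}\tag{6}
$$
The constant $\lambda$ is the coefficient of the fermion self-energy, $|\Sigma(i\nu)|=\lambda\nu^{2/z}/N$.

Equations (1)–(6) are our main results, and they replace Eqs. (4)–(7) of Ref. [3]. They have four consequences.

1) The leading absorption is determined throughout the region above the continuum. For $\Omega\gg q$ it is ${\rm Im}\,\Pi_{11}\propto q^2\Omega^{\beta-2}$ and ${\rm Im}\,\Pi_{00}\propto q^4\Omega^{\beta-4}$. The known cancellation at $q=0$ is recovered as a limit.

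2) The ratio $\Pi^{(1)}_{11}/\Pi^{(0)}_{11}$ diverges along every path to the origin on which $\nu/q\to0$. In the middle range of Eq. (6),
$$
\Pi_{11}\simeq\frac{N\gamma}{q}\Big[\nu+\frac{C(2/z-1)}z\,|\Sigma(i\nu)|\Big].\tag{7}
$$
The coefficient of $|\Sigma|$ is $1.31$ for $\eta=2$. The singularity of the self-energy thus appears in a gauge-invariant function at small $q$.

3) On the gauge-field dispersion $\nu\sim q^z$, the correction $q\ln(1/q)$ is more singular than the leading inverse propagator $Nq^\eta$. This term is the counterpart, at fixed order in $1/N$, of the static term of Ref. [12].

4) At the edge of the continuum $\Pi^{(1)}_{00}\propto(s-1)^{-1-\eta/2}$. A finite shift of the Fermi velocity produces only $(s-1)^{-3/2}$ and cannot account for this.

Section II defines the model. Section III evaluates the fermion loops at fixed $\alpha$, and Section IV derives Eqs. (1)–(5). Section V derives Eq. (6) by a separate calculation. Section VI compares the results with Fermi-liquid theory, and Section VII concludes.

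## II. THE MODEL AND THE 1/N EXPANSION

We use the model of Ref. [3] at zero temperature and in the Coulomb gauge:
$$
{\cal L}=\sum_{j=1}^N\psi_j^*\Big[\partial_\tau-ia_0+U-\mu+\tfrac12(-i\nabla-{\bf a}-{\bf A})^2\Big]\psi_j+iNn_fa_0+\frac N2\chi'\,{\bf a}\cdot|\nabla|^\eta{\bf a}.\tag{8}
$$
The fields $U$ and ${\bf A}$ are external. The fluctuating field is cut off smoothly at high frequency and at a momentum of order $k_F$, below $2k_F$. As in Ref. [3], $\Pi_{00}$ and $\Pi_{11}$ are irreducible with respect to one gauge line. They are the second derivatives of the effective action with respect to $U$ and the transverse part of ${\bf A}$.

Let $Q=({\bf q},\nu)$ be external and $P=({\bf p},\omega)$ internal, with $P_\pm=P\pm Q/2$. We write $\xi=(k^2-1)/2$, $\int_k=\int d^2k/(2\pi)^2$ and $\int_P=\int d^2p\,d\omega/(2\pi)^3$. Angular averages are denoted by $\langle\cdots\rangle$.

The transverse polarization of one species with momentum distribution $n({\bf k})$ is
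$$
L_P[n]=\int_k n({\bf k})\Big\{1+\frac{g^2}{i\omega-{\bf k}\cdot{\bf p}-p^2/2}-\frac{g^2}{i\omega-{\bf k}\cdot{\bf p}+p^2/2}\Big\},\qquad g=|{\bf k}\times\hat{\bf p}|.\tag{9}
$$
The transverse propagator is $D/N$, where $D^{-1}=L_P[\Theta(-\xi)]+\chi'p^\eta$ and $\Theta$ is the step function. For $|\omega|\ll p\ll1$,
$$
D^{-1}\simeq\gamma|\omega|/p+\chi p^\eta.\tag{10}
$$
Here $\chi=\chi'$ for $\eta<2$, and $\chi=\chi'+1/24\pi$ for $\eta=2$. The coefficient of the one-loop self-energy is [3]
$$
\lambda=\frac{\gamma^{2/z-1}}{4\pi\chi^{2/z}\sin(2\pi/z)}.\tag{11}
$$

Write the linear coupling to the external field as $V({\bf k})(\epsilon e^{iQx}+\bar\epsilon e^{-iQx})$. For the density $V=1$, and for the transverse current $V=k\sin\theta$, with $\theta$ measured from ${\bf q}$. The order-$N^0$ effective action is $\frac12{\rm Tr}\ln$ of the inverse gauge propagator in this background. Its $\epsilon\bar\epsilon$ coefficient is
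$$
\Pi^{(1)}=\frac12\int_PD\,M-\frac12\int_PD_+D_-\,T^2,\qquad D_\pm=D(P_\pm).\tag{12}
$$
Here $T$ and $M$ are the fermion loops with two internal legs and, respectively, one and two external legs. They are summed over orderings and include the diamagnetic vertices. The first term comprises the two-loop diagrams, and the second the AL diagrams. There are similar terms with internal $a_0$ lines, which we show below to be subleading.

## III. THE FERMION LOOPS AT FIXED $\nu/v_Fq$

The external field changes the distribution by $f({\bf k})(n_{{\bf k}-{\bf q}/2}-n_{{\bf k}+{\bf q}/2})$, where
$$
f({\bf k})=\frac{V({\bf k})}{i\nu-{\bf k}\cdot{\bf q}}.
$$
For small $q$ this change is $(i\nu f-V)\delta(\xi)$. For a vector potential, passing to the kinetic momentum adds $V\delta(\xi)$. The result is $u(\theta)\delta(\xi)$, with the Fermi-surface displacement
$$
u=\frac{\alpha}{\alpha+i\cos\theta}-1\quad(\text{density}),\qquad u=\frac{\alpha\sin\theta}{\alpha+i\cos\theta}\quad(\text{current}).\tag{13}
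$$
Put $r=\sqrt{1+\alpha^2}$ and $\zeta=r-\alpha$. Since $(\alpha+i\cos\theta)^{-1}=r^{-1}\sum_l(-i\zeta)^{|l|}e^{il\theta}$, the harmonics with $l\neq0$ satisfy
$$
u_lu_{-l}=\frac{\alpha^2}{r^2}(-\zeta^2)^{|l|}\quad(\text{density}),\qquad u_lu_{-l}=-\alpha^2(-\zeta^2)^{|l|}\quad(\text{current}).\tag{14}
$$
In the two cases $u_0=\alpha/r-1$ and $u_0=0$.

**Internal frequencies of equal sign.** The loops follow from the Liouville equation $\partial_\tau\rho=-[H,\rho]$, linearized in ${\bf a}$. In terms of the kinetic momentum, the background enters in two ways: through the distribution on which ${\bf a}$ acts, and through its electric and magnetic fields, which are $O(Q)$.

Each insertion of these fields adds a denominator $i\omega-{\bf k}\cdot{\bf p}$ with $P$ shifted by $\pm Q$. If all the internal frequencies have the same sign, the poles lie on one side of the contour. There is no pinch, and such terms are $O(Q/p)$. What remains is Eq. (9) evaluated on the local distribution:
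$$
T=L_P[u\,\delta(\xi)],\qquad M=L_P[n^{(2)}].\tag{15}
$$
Here $n^{(2)}$ is the $\epsilon\bar\epsilon$ part of the displaced step function.

To evaluate $T$, we use, for ${\rm Re}\,w>0$,
$$
\Big\langle\frac{e^{il\vartheta}\sin^2\vartheta}{i\sinh w-\cos\vartheta}\Big\rangle=(-i)^{|l|+1}e^{-|l|w}\cosh w+i\sinh w\,\delta_{l0}+\tfrac12\delta_{|l|1}.
$$
In Eq. (9) the last term drops out, and the second cancels the diamagnetic term. With $\psi$ the angle of ${\bf p}$, we get $T=\sum_lu_le^{il\psi}t_l$, where for $\omega>0$
$$
t_l=\frac{(-i)^{|l|}}{\pi p}\,{\rm Im}\big[e^{-|l|w}\cosh w\big],\qquad\sinh w=\frac\omega p+\frac{ip}2.\tag{16}
$$
Inverting ${\bf k}$ gives $t_l(-\omega)=(-1)^lt_l(\omega)$.

Let $\phi$ be the scattering angle, $p=2\sin(\phi/2)$. Then $w\to i\phi/2$ as $\omega\to0^+$. For even $l$, the magnitude of $t_l$ tends to $|l|/2\pi$ in the static long-wavelength limit. An anisotropic distribution therefore gives the transverse field a mass, as in the Weibel instability of a plasma [14].

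For $M$, linearity and isotropy give $\frac12\int_PD\,L_P[n]=\int_kS(\xi)\,n({\bf k})$ for some function $S$. Expand $S$ about $\xi=0$. The term with $S(0)$ is proportional to the change of the mean density. It is removed by the shift of $\mu$ that keeps $n_f$ fixed. The next term contributes
$$
-\frac{c}{2\pi}\langle u^2\rangle,\qquad c=-S'(0)=-\pi\int_PD\,\partial_\mu^2L_P.\tag{17}
$$
The constant $c$ is finite, because $D\,\partial^2_\mu L_P$ is bounded.

**Internal frequencies of opposite sign.** The similarity transformation generated by $f({\bf k})(\epsilon e^{iQx}-\bar\epsilon e^{-iQx})$ removes the external field from $\partial_\tau+H$ at first order. To leading order in $1/\nu$, it multiplies the vertex of ${\bf a}$ by $\exp[X(\epsilon e^{iQx}-\bar\epsilon e^{-iQx})]$, where
$$
X=f({\bf k}-{\bf p}/2)-f({\bf k}+{\bf p}/2).
$$
The loops then reduce to ordinary bubbles:
$$
T=B_{P_+}[X_-]-B_{P_-}[X_+]+\cdots,\qquad M=(B_{P+Q}+B_{P-Q}-2B_P)[X^2]+\cdots,\tag{18}
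$$
$$
B_P[X]=\int_kg^2X\,\frac{n_{{\bf k}-{\bf p}/2}-n_{{\bf k}+{\bf p}/2}}{i\omega-{\bf k}\cdot{\bf p}}.
$$
Here $X_\pm$ is $X$ at ${\bf p}_\pm$, and the dots stand for bubbles with fewer powers of $1/\nu$.

We need Eq. (18) only to continue Eq. (15) through the points where a frequency changes sign. The non-smooth part of a bubble is its Landau damping,
$$
B_P[X]=\text{smooth}+\frac{|\omega|\cos(\phi/2)}{4\pi p}\,[X({\bf k}_*)+X(-{\bf k}_*)]+\cdots.\tag{19}
$$
The points $\pm{\bf k}_*$ are those for which both ${\bf k}\pm{\bf p}/2$ lie on the Fermi surface. There $X=[u(\theta_1)-u(\theta_2)]/i\nu$, with $|\theta_1-\theta_2|=\phi$.

It follows that for $|\omega|<\nu/2$ the loop $T$ is linear in
$$
F=\frac{|\omega_+|-|\omega_-|}{\nu},
$$
and it matches Eq. (16) at $F=\pm1$. Hence, for $|l\omega|\ll p$ and $|l|\nu\ll p$,
$$
t_l^2=\frac{\cos^2(\phi/2)\,(1-\cos l\phi)}{2\pi^2p^2}\times\begin{cases}1,&l\text{ even},\\-F^2,&l\text{ odd}.\end{cases}\tag{20}
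$$
For $|\omega|<\nu$, the loop $M$ acquires an extra term. Averaged over the direction of ${\bf p}$, it is
$$
-\frac{\nu-|\omega|}{\nu^2}\,\frac{2\cos(\phi/2)}{\pi p}\sum_l(1-\cos l\phi)\,u_lu_{-l}.\tag{21}
$$

**The result.** Substituting in Eq. (12) gives
$$
\Pi^{(1)}=-\frac1{2\pi}\sum_l\Delta_l(\nu)\,u_lu_{-l},\qquad\Delta_l=c+\Delta_l^{\rm ex}+\Delta_l^{\rm AL},\tag{22}
$$
$$
\begin{aligned}
\Delta_l^{\rm ex}&=\frac1{2\pi^2}\int dp\,\cos\frac\phi2\,(1-\cos l\phi)\int_{-\nu}^{\nu}d\omega\,\frac{\nu-|\omega|}{\nu^2}\,D,\\
\Delta_l^{\rm AL}&=\frac1{4\pi}\int p\,dp\int d\omega\,D_+D_-\,t_l^2.
\end{aligned}\tag{23}
$$

We have dropped terms that are $O(Q/p)$ in $T$ and $M$, and terms that are $O(1)$ in $M$ for $|\omega|<\nu$. Since $D=O(p^{-\eta})$ and $\int d\omega\,D^2=O(p^{1-\eta})$, they contribute at most a multiple of $Q\int_Qp^{1-\eta}dp$, which is $O(Q\ln Q)$. For $p\lesssim Q$ the symmetrized loops remain of order one [15], so that region gives $O(Q^{3-\eta})$. Both errors are $o(\nu^\beta)$, because $\beta<1$.

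## IV. THE POLARIZATION FUNCTIONS AT FIXED $\nu/v_Fq$

Equations (14) and (22) give the relation (2), with $\Delta_0=\Delta_0(0)$, and
$$
\Pi^{(1)}_{11}=\frac{\alpha^2}\pi\sum_{l\ge1}(-\zeta^2)^l\Delta_l(\nu),\qquad
\Phi(\alpha)=\frac{\alpha^2}\pi\sum_{l\ge1}(-\zeta^2)^l\Delta_l(0).\tag{24}
$$

The singular parts of $\Delta_l$ come from $|\omega|\ll p\ll1$. There Eq. (10) gives $D_--D_+=(\gamma\nu F/p)D_+D_-$. Multiplying by $F$ and shifting $\omega$ in each term, we obtain
$$
\int d\omega\,F^2D_+D_-=4\pi p\int_{-\nu}^\nu d\omega\,\frac{\nu-|\omega|}{\nu^2}\,D.\tag{25}
$$
By Eqs. (20) and (23), the exchange and AL terms therefore cancel in this region for odd $l$. For even $l$ they combine into an integral of $(1+F^2)D_+D_-$.

Define $p_\nu=(\gamma\nu/\chi)^{1/z}$ and $x=(p_\nu/p)^z$. Then
$$
\begin{aligned}
\int d\omega\,(1+F^2)D_+D_-&=\frac{4\pi p^{1-\eta}}\chi\,h(x),\\
h(x)&=\int_0^1dv\Big[\frac{2(1-v)}{1+xv}+\frac1{1+xv}+\frac{x/2}{(1+xv)(1+x-xv)}\Big].
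\end{aligned}\tag{26}
$$
The first term of $h$ comes from Eq. (25). The other two are the parts of $\int D_+D_-$ with $|\omega|>\nu/2$ and $|\omega|<\nu/2$. We have $h=2-x/3+\cdots$ for small $x$, and $h=O(x^{-1}\ln x)$ for large $x$. The singular part of the kernel is thus
$$
\Delta_l(\nu)\simeq\frac{1+(-1)^l}{4\pi^2\chi}\int_0^\infty dp\,\frac{1-\cos lp}{p^\eta}\,h(x).\tag{27}
$$

An internal $a_0$ line replaces $D$ by a propagator that is bounded for $|\omega|\lesssim p$, and it removes a factor $\cosh w$ from Eq. (16). The resulting terms are bounded in $l$, and their frequency dependence is at most $O(\nu\ln\nu)$. They affect neither of the two limits that follow.

**Frequency dependence.** Write the last term of $h$ in partial fractions as
$$
\frac{1}{2(1-2v)}\Big[\frac1{1+xv}-\frac1{1+x(1-v)}\Big].
$$
The Mellin transform of $(1+xv)^{-1}$ then gives, for $0<|b|<1$,
$$
\int_0^\infty dx\,x^{-b-1}\,[h(x)-2\Theta(b)]=-\frac{\pi\,C(b)}{\sin\pi b},\tag{28}
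$$
with $C$ as in Eq. (3). Since $0<h<2$, $C$ is positive.

At fixed $l$, the integrand of $\Delta_l(\nu)-\Delta_l(0)$ falls as $\nu p^{1-2\eta}$ for $p\gg p_\nu$. The difference is therefore dominated by $p\sim p_\nu$. There Eq. (27) is asymptotically exact, and $1-\cos lp\simeq l^2p^2/2$. Using Eq. (28) with $b=\beta$,
$$
\Delta_l(\nu)-\Delta_l(0)=-4\pi K\,[1+(-1)^l]\,l^2\nu^\beta+o(\nu^\beta).\tag{29}
$$
The series (24) converges geometrically, and
$$
\sum_{l=2,4,\dots}l^2\zeta^{2l}=\frac{4(\zeta^{-2}+\zeta^2)}{(\zeta^{-2}-\zeta^2)^3}=\frac{1+2\alpha^2}{8\alpha^3r^3}.
$$
This gives Eq. (1).

For $\nu\to-i\Omega$ with $s>1$, we have $\alpha=-is$, $r=-i\sqrt{s^2-1}$ and $-\zeta^2=(s-\sqrt{s^2-1})^2<1$. The displacement $u(\theta)$ stays regular and the series still converges. Thus $\Phi$ is real, and Eq. (4) follows.

**Large harmonics.** Equation (16) implies $|t_l|\le\min(1,|l|\phi/2)/\pi p$ for $l\ne0$. Set $\nu=0$ in Eq. (23) and rescale $p\to p/|l|$, $\omega\to\omega/|l|^z$. Then $|l|\,{\rm Re}\,w\to0$ as $|l|\to\infty$, because $\eta>1$. The bound on $t_l$ allows us to take the limit under the integral, which gives Eq. (27) with $h=2$:
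$$
\Delta_l(0)=[1+(-1)^l]\,\kappa\,|l|^{\eta-1}+o(|l|^{\eta-1}),\qquad\kappa=\frac1{4\pi\chi\,\Gamma(\eta)\,|\cos(\pi\eta/2)|}.\tag{30}
$$
The sum defining $\Phi$ therefore behaves as $\kappa\Gamma(\eta)(1-|\zeta|^2)^{-\eta}$ when $\zeta^2\to\pm1$. At the edge of the continuum $1-|\zeta|^2\simeq2\sqrt{s^2-1}$, which gives Eq. (5). For $\alpha\to0$ we have $1-\zeta^2\simeq2\alpha$, which gives $\Phi\simeq G\alpha^{2-\eta}$.

## V. THE REGION $\nu\ll v_Fq$ AND THE GAUGE FIELD PROPAGATOR

When $\alpha$ tends to zero together with $q$, internal momenta $p\sim q$ can matter, and we must not expand in $q/p$. Take ${\bf q}$ along $y$. The external and internal denominators can vanish together near the Fermi surface only if ${\bf p}$ is nearly parallel to ${\bf q}$ and ${\bf k}$ is near $\pm\hat{\bf x}$. Fix a small $\delta$, and call the region $|p_x|,|\omega|<\delta|p_y|$, $|p_y|<\delta$ the collinear sector.

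**Outside the collinear sector.** Here there is no pinch. The term of $M$ with $|\omega|<\nu$ has $X=O(p/q)$ and contributes $O(\alpha^2)$. Apart from this term, the loops differ by $O(\alpha+q/p)$ from their values in a static uniform field. Those values vanish for a vector potential, by gauge invariance. For a scalar potential they are $\mu$-derivatives of $L_P$, which supply the constant $-\Delta_0/2\pi$. By the estimates at the end of Section III, the remainder is $O(\alpha+q)$.

**Inside the collinear sector.** We keep the two patches $\sigma=\pm$, on which $\xi=\sigma k_x+k_y^2/2$ and $g^2=1$. The external vertex is a constant $V_\sigma$, with $V_+V_-=1$ for the density and $V_+V_-=-1$ for the current. With constant vertices, the expression for $T$ in Eq. (18) is exact. Write $p_\pm=p_y\pm q/2$. Then
$$
X_\pm=-\frac{V_\sigma\,p_\pm/q}{(i\alpha-k_y)^2-p_\pm^2/4}.
$$
Both poles are in the upper half plane, so $\int dk_y\,X_\pm=0$.

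The $k_x$ integral of $n_{{\bf k}-{\bf p}/2}-n_{{\bf k}+{\bf p}/2}$ equals $\sigma p_x+k_yp_y$. Closing the $k_y$ contour in the lower half plane gives
$$
B_P[X]=\int\frac{dk_y}{4\pi^2}\,\frac{i\omega\,X(k_y)}{i\omega-\sigma p_x-k_yp_y}=-\frac{\omega\,\Theta(-\omega p_y)}{2\pi p_y}\,X\Big(\frac{i\omega-\sigma p_x}{p_y}\Big).\tag{31}
$$
Hence
$$
T_\sigma=\frac{V_\sigma}{\pi q}\,\frac{E\,W}{(\sigma p_x+iY)^2-E^2},\tag{32}
$$
where
$$
E=\tfrac12p_+p_-,\qquad Y=\alpha p_y-\omega,\qquad W=\omega_+\Theta(-\omega_+p_+)-\omega_-\Theta(-\omega_-p_-).
$$
This is the symmetrized form of the patch loop of Ref. [13].

The variable $Y$ is unchanged by $P\to P\pm Q$. Equation (31) then shows that $M_\sigma$, like $T_\sigma$, is a rational function of $\sigma p_x+iY$ with real poles. Any term that involves only one patch thus has all its $p_x$ poles on one side of the real axis [11,12].

The propagators vary with $p_x$ only on the scale $|p_\pm|$. For these terms the contour can therefore be moved to the boundary of the sector, where the preceding estimate applies. This disposes of the two-loop diagrams, in agreement with Ref. [3], and of the same-patch AL terms.

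The product $T_+T_-$ has poles on both sides and survives. Using
$$
\int\frac{dp_x}{[(p_x-E)^2+Y^2][(p_x+E)^2+Y^2]}=\frac\pi{2|Y|(E^2+Y^2)},
$$
its contribution to Eq. (12) is $-V_+V_-\Xi$, with
$$
\Xi(q,\nu)=\frac1{16\pi^4q^2}\int dp_y\,d\omega\;D_+D_-\,\frac{W^2}{|Y|}\,\frac{E^2}{E^2+Y^2}.\tag{33}
$$
Here $D_\pm^{-1}=\gamma|\omega_\pm/p_\pm|+\chi|p_\pm|^\eta$. There is no singularity at $Y=0$, since $|W|\le2|Y|$.

The product $T_+T_-$ has a definite sign, so no cancellation can promote the corrections to the patch approximation. Their relative size vanishes with $\delta$, as does that of the terms with $a_0$ lines. We now show that $\Xi\gg\alpha+q$, so that $\Xi$ is the leading term for all $\nu\ll q\ll1$.

**The part $|p_y|>q/2$.** Here $W=\nu(1-F\,{\rm sgn}\,p_y)/2$. For $\nu\gg q^z$ the important momenta are $|p_y|\sim\max(p_\nu,\alpha)\gg q$. Then $Y\simeq\alpha p_y$ and $E\simeq p_y^2/2$. Adding the two signs of $p_y$ and using Eq. (26),
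$$
\Xi_{>}\simeq\frac{\alpha}{8\pi^3\chi}\int_0^\infty dp\,\frac{p^{2-\eta}\,h(x)}{p^2+4\alpha^2}.\tag{34}
$$

For $\alpha\gg p_\nu$, that is $\nu\gg q^{z/\eta}$, we may put $h=2$. This gives the first line of Eq. (6). The next term of Eq. (34), from $h-2$, is $-K\nu^\beta/\alpha$. Both terms agree with the small-$\alpha$ limit of Eq. (1), which was derived on the full Fermi circle.

For $\alpha\ll p_\nu$ we drop $4\alpha^2$ and use Eq. (28) with $b=2/z-1$. Together with Eq. (11), this gives the second line of Eq. (6). At real frequency in this range,
$$
{\rm Im}\,\Pi_{11},\ {\rm Im}\,\Pi_{00}\simeq-\frac{\Omega}{2\pi q}\Big[N\pm\frac{C(2/z-1)}z\,\lambda\sin\frac\pi z\;\Omega^{-\frac{\eta-1}{\eta+1}}\Big],\tag{35}
$$
with the upper sign for $\Pi_{11}$.

For $\nu\lesssim q^z$, rescaling $p_y$ by $q$ and $\omega$ by $q^z$ in Eq. (33) shows that $\Xi_>=O(q)$.

**The part $|p_y|<q/2$.** Here $|W|=\max(|\omega|-\nu/2,0)$. In the range $\max(\nu,q^z)\ll|\omega|\ll q^2$, the integrand of Eq. (33) reduces to $|p_+p_-|/(\gamma^2|\omega|)$. It is cut off at both ends of this range. Since $\int_{-q/2}^{q/2}|p_+p_-|\,dp_y=q^3/6$, we find for $\nu\lesssim q^2$
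$$
\Xi_<=\frac q{12\pi^2}\ln\frac{q^2}{\max(\nu,q^z)}+O(q).\tag{36}
$$
For larger $\nu$, $\Xi_<=O(q)$.

This part is negligible beside Eq. (34) when $\nu^{2/z}\gg q^2\ln(1/q)$. For $\nu\lesssim q^z$ it dominates and gives the last line of Eq. (6), whose coefficient does not depend on $\chi$. In every range $\Xi/(\alpha+q)\to\infty$, which completes the derivation.

The logarithm comes from frequencies below $q^2$. For $\eta=2$ and finite $N$, the self-energy dominates at all such frequencies once $q\lesssim N^{-3/2}$. At that scale a term of order $q$ matches the term of order $N^{3/2}q^2$ obtained with dressed fermions in Ref. [12].

## VI. COMPARISON WITH FERMI-LIQUID THEORY

Equation (22) is the first-order solution of a kinetic equation in which $\nu$ is replaced by $\nu(1+\Delta_l/N)$ in the $l$th harmonic. In Landau's notation,
$$
1+\frac{\Delta_l(0)}N=\frac{m^*/m}{1+F_l}+O(N^{-2}).\tag{37}
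$$
A Fermi liquid with a finite mass and an integrable Landau function has bounded $\Delta_l$. The same is true if a divergent mass is compensated by a forward $\delta$-function in the Landau function, a possibility left open in Ref. [3]. Equation (30) excludes both. Its two terms correspond to singularities $|\theta|^{-\eta}$ and $|\pi-\theta|^{-\eta}$ of equal strength, in the forward and backward directions.

The exchange term provides two checks. Taken alone, it gives a term proportional to $\nu^\beta\alpha^3(1+\alpha^2)^{-5/2}$ in $\Pi_{00}$. This is the form of Eq. (70) of Ref. [3], although our numerical prefactor differs from the one printed there. For $\eta=2$ and $1\ll|l|\ll1/p_\nu$, it gives
$$
{\rm Re}\,\Delta^{\rm ex}_l\simeq\frac{|l|}{4\pi\chi},\qquad{\rm Im}\,\Delta_l^{\rm ex}\simeq\frac{\sqrt3\,l^2(\gamma\Omega)^{1/3}}{56\pi\chi^{4/3}}.
$$
Both coefficients agree with Eq. (12) of Ref. [10].

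The AL diagrams change this kernel at leading order. For odd $l$ they cancel both terms. The cancellation of the damping was known [5–7], and Eq. (27) shows that it extends to the singular static part and to all values of $lp_\nu$. For even $l$ they double the static part and multiply the damping by $(1+\beta)(2+\beta)C(\beta)/2$, which is $1.71$ for $\eta=2$. Kinetic-equation calculations of collective modes that use the exchange kernel omit these terms.

The alternation in $l$ also explains Eq. (7). For $\alpha\ll1$ the displacement is concentrated near two opposite points of the Fermi surface, and the sum (24) carries a factor $(-1)^l$. A kernel that varies smoothly with $l$ cancels in this sum even when it is large. This is the cancellation found at two loops. The complete kernel is large only for even $l$, so its terms add.

## VII. CONCLUSION

We have determined the leading singularities of the density and transverse current response at order $N^0$. At fixed $\nu/v_Fq$ they are given by Eqs. (1)–(5), and for $\nu\ll v_Fq$ by Eq. (33). The cancellation between self-energy and vertex corrections holds within each patch of the Fermi surface. It does not remove the coupling between opposite patches, through which the singular fermion dynamics enters gauge-invariant functions.

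These results concern a coefficient of the $1/N$ expansion, with remainders estimated by power counting. At finite $N$ they apply while the correction is small, and they show where a resummation becomes necessary: for $|s-1|\lesssim N^{-2/z}$, and wherever $\Xi$ is comparable to the leading term. We have not carried out that resummation. As in Ref. [3], we have also omitted the Chern–Simons term needed for a quantitative description of the half-filled Landau level.
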